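\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\qed}{\hfill$\Box$\par\medskip\par\relax}
\newcommand{\pf}[1]{\medskip\noindent\textit{#1.}}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\1}[1]{{\mathbf{1}}_{\{#1\}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}

\title{On explosion and scaling limits of the heavy-tailed line model}
\author{Claude}
\date{Autonomous unpublished manuscript}

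\begin{document}
\maketitle

\begin{abstract}
Every axis-parallel line of $\Z^d$, $d\geq 2$, receives an independent
weight with a power tail and infinite mean, and a particle jumps along each
line at a rate equal to its weight. In the plane we find all pairs of tail
indices for which the walk explodes. In the interior of the complementary
region we obtain the scaling limit, which is a time change of two
independent Fontes--Isopi--Newman diffusions. When all weights have the same
law, with index~$\alpha$, the walk explodes if and only if $\alpha<1/3$, in
every dimension. The planar limit is continuous for $\alpha>1/2$ and has
jumps for $1/3<\alpha<1/2$. For $d\geq 3$ the displacement exponent is
$\max\{\frac{1}{2\alpha},\frac{\alpha}{3\alpha-1}\}$.
\\[.3cm]\textbf{Keywords:} random conductances, balanced environment,
explosion, trap model, anomalous diffusion
\\[.3cm]\textbf{AMS subject classifications:} 60K37, 60F17, 60J27
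\end{abstract}

\section{Introduction and results}
\label{s_intro}

Let $d\geq 2$, and assign independent random \emph{weights} to the lines
of~$\Z^d$ that are parallel to the coordinate vectors $\e_1,\ldots,\e_d$.
Write $W_i(x)$ for the weight of the line $x+\Z\e_i$. We consider the
continuous-time walk~$X$ that starts at the origin and jumps from~$x$ to each
of $x\pm\e_i$ at rate~$W_i(x)$. This is called the \emph{line model}. The walk
is reversible and has zero drift at every site. We are interested in the fully
degenerate case, in which the weights have infinite mean in all directions.

Two questions arise:
\begin{itemize}
\item Can the walk make infinitely many jumps in finite time?
\item If it cannot, how far does it travel by time~$t$, and what is its
scaling limit?
\end{itemize}
For weights with power tails, we settle the first question and find the
scaling limit in the plane. For identically distributed weights in higher
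dimensions, we settle the first question and find the displacement exponent.

Walks in zero-drift environments are diffusive under uniform
ellipticity~\cite{L}, under a moment condition~\cite{GZ}, or when the
environment is i.i.d.~\cite{BeD,GZ}. For reversible walks we refer to the
survey~\cite{Bi}. If the edges carry i.i.d.\ rates bounded from below, then
the walk does not explode and is diffusive, however heavy the upper tail
is~\cite{BaD}. The line model behaves differently because each weight is
shared by infinitely many edges.

Suppose that only the lines in one direction are random. The corresponding
coordinate is then a simple random walk whose clock is a random walk in
random scenery, in the sense of Kesten and Spitzer~\cite{KS}; this layered
model was studied in~\cite{DF}. The work closest to ours is that of Deuschel
and Elad Altman~\cite{DEA}, who obtained the planar scaling limit when both
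families of lines are random and one of them is heavy-tailed. For two
heavy-tailed families, to our knowledge, only a sufficient condition for
non-explosion and a conjectural description of the limit were
available~\cite{DEA}. We claim no novelty for non-explosion in the case
$\kappa>0$ of Theorem~\ref{t_expl}~(a), nor for the elementary time
change~\eqref{timechange}.

We now give the precise setting. The symbols $\IP$ and $\IE$ refer to the
annealed law, and $\zeta\in(0,\infty]$ is the limit of the jump times of~$X$.
The walk \emph{explodes} if $\zeta<\infty$.

\begin{df}
\label{d_model}
A random variable~$W$ has index $\alpha\in(0,1)$ if $W\geq 1$ and
$\IP[W>t]\sim t^{-\alpha}$ as $t\to\infty$.
\begin{itemize}
\item[(a)] In the planar model, $d=2$, $W_1(x)=\tau_2(x_2)$ and
$W_2(x)=\tau_1(x_1)$, where $(\tau_i(y),y\in\Z)$ are i.i.d.\ with
index~$\alpha_i$. We put
\[
 \beta_i=\frac{\alpha_i}{1+\alpha_i},\qquad \kappa=2\beta_1+2\beta_2-1 .
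\]
\item[(b)] In the isotropic model, $d\geq 2$ and all weights are distributed
as one variable~$W$ of index~$\alpha$.
\end{itemize}
\end{df}

Our first result locates the explosion threshold, and includes the critical
cases.

\begin{theo}
\label{t_expl}
\begin{itemize}
\item[(a)] In the planar model, $\IE\zeta<\infty$ if $\kappa<0$, and
$\zeta=\infty$ a.s.\ if $\kappa\geq 0$.
\item[(b)] In the isotropic model, for every $d\geq 2$, we have
$\IE\zeta<\infty$ if $\alpha<1/3$, and $\zeta=\infty$ a.s.\ if
$\alpha\geq 1/3$.
\end{itemize}
\end{theo}

To describe the planar limit, we recall the one-dimensional trap model. Let
$S^1,S^2$ be simple random walks on~$\Z$ that start at~$0$ and jump to each
neighbour at rate~$1$, independent of each other and of the weights.
Let~$B_i$ be the inverse function of $u\mapsto\int_0^u\tau_i(S^i_v)\,dv$. The
\emph{trap walk} $Y^i_t=S^i_{B_i(t)}$ jumps from~$y$ to each neighbour at
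rate $1/\tau_i(y)$.

For the continuous counterpart, let $\cS^i$ be a Brownian motion with
variance~$2u$ at time~$u$ and occupation density~$l_i(u,y)$. Let
$\mu_i=\sum w\delta_y$, where $(y,w)$ runs over a Poisson process on
$\R\times(0,\infty)$ of intensity $\alpha_iw^{-1-\alpha_i}dy\,dw$. These four
objects are independent. The function $u\mapsto\int l_i(u,y)\mu_i(dy)$ is
a.s.\ a homeomorphism of $[0,\infty)$. Denote its inverse by~$\cB_i$; then
$\cY^i=\cS^i\circ\cB_i$ is the Fontes--Isopi--Newman diffusion. The following
is known~\cite{FIN,KS}.

\begin{theo}
\label{t_FIN}
Let $Y^{i,N}_t=N^{-\beta_i}Y^i_{Nt}$ and $B_i^N(t)=N^{-2\beta_i}B_i(Nt)$. As
$N\to\infty$, the pair $(Y^{i,N},B_i^N)$ converges in law to $(\cY^i,\cB_i)$,
for the topology of locally uniform convergence.
\end{theo}
(The convergence is joint because the rescaled walk~$S^i$ and its local times
converge together, while the rescaled weights converge, independently,
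to~$\mu_i$.)

The clock of the limiting process is the product of the two singular measures
$d\cB_1$ and $d\cB_2$, in the following sense:
\begin{equation}
\label{def_A}
 \cA(t)=\lim_{\delta\to0}\int_0^t
   \frac{\cB_1(s+\delta)-\cB_1(s)}{\delta}\,d\cB_2(s).
\end{equation}
Put $\sigma(u)=\inf\{t:\cA(t)>u\}$ and
$\cX_u=(\cY^1_{\sigma(u)},\cY^2_{\sigma(u)})$. Here is our main result.

\begin{theo}
\label{t_limit}
Consider the planar model with $\kappa>0$, and let
\[
 X^{(T)}_u=\big(T^{-\beta_1/\kappa}X_{Tu}\cdot\e_1,\;
                T^{-\beta_2/\kappa}X_{Tu}\cdot\e_2\big).
\]
\begin{itemize}
\item[(a)] The limit~\eqref{def_A} exists in~$L^1$ and has a continuous
version, which is a.s.\ positive for $t>0$ and unbounded. As $T\to\infty$,
the finite-dimensional distributions of $X^{(T)}$ converge to those of~$\cX$.
For each $u>0$, both coordinates of~$\cX_u$ are a.s.\ nonzero.
\item[(b)] If $\kappa>\min\{\beta_1,\beta_2\}$, then $\cX$ is continuous and
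$X^{(T)}$ converges to it in law for the locally uniform topology. This
covers the isotropic model with $\alpha>1/2$.
\item[(c)] In the isotropic model with $1/3<\alpha<1/2$, the process~$\cX$
a.s.\ has a jump in $[0,1]$, and $X^{(T)}$ does not converge in the Skorokhod
$J_1$ topology.
\end{itemize}
\end{theo}

In the isotropic planar model the displacement exponent is thus
$\alpha/(3\alpha-1)$. In higher dimensions this remains the exponent for
$\alpha\leq1/2$, whereas for $\alpha>1/2$ the walk is strictly faster.

\begin{theo}
\label{t_high}
In the isotropic model with $d\geq 3$ and $1/3<\alpha<1$,
\[
 \frac{\ln\|X_t\|}{\ln t}\longrightarrow
 \max\Big\{\frac{1}{2\alpha},\frac{\alpha}{3\alpha-1}\Big\}
 \qquad\text{in probability, as } t\to\infty.
\]
\end{theo}

Until it reaches a heavy line, $X$ is a martingale whose variance is easy to
bound. The main task for upper bounds is therefore to estimate the time needed
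to reach such a line, and we do this with test functions of small energy. The
main task for the scaling limit is to construct the product~\eqref{def_A}. For
this we compute second moments under the \emph{infinite} invariant measure of
the environment seen from the trap walks, and then transfer them to~$\IP$.

Section~\ref{s_var} contains the variational tools. We prove
Theorem~\ref{t_expl}~(a) in Section~\ref{s_plane}, and Theorem~\ref{t_limit} in
Section~\ref{s_limit}. Theorems~\ref{t_expl}~(b) and~\ref{t_high} are proved in
Section~\ref{s_high}, and Section~\ref{s_final} lists what remains open.
Unless indicated otherwise, the constants $c,C$ depend only on~$d$ and on the
laws of the weights. We use freely that, for $W$ of index~$\alpha$,
\[
 \IE(W\wedge M)^q\leq C_qM^{q-\alpha},\qquad q>\alpha,\ M\geq1 .
\]

\section{Variational estimates}
\label{s_var}

We work with the environment seen from the particle, as in~\cite{KV}. In this
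section the environment~$\omega$ may belong to any probability space~$\Omega$
with measure-preserving shifts $(\theta_x,x\in\Z^d)$. We only require that
$W_i(x)=W_i(0)\circ\theta_x$ be nonnegative and constant along~$\e_i$. For
$\xi\in\R^d$ and a complex function~$v$ on~$\Omega$, let
\[
 \cE_\xi(v)=\sum_{j=1}^d\IE\big[W_j(0)\,
     |e^{\ii\xi_j}v\circ\theta_{\e_j}-v|^2\big],\qquad \cE=\cE_0 .
\]
Call $H\subset\Omega$ \emph{admissible} if the weights $W_j(0)$ are bounded
outside~$H$, and let $T_H$ be the first time at which
$\theta_{X_t}\omega\in H$. Then $T_H\leq\zeta$. For
\[
 H_M=\{\max\nolimits_jW_j(0)>M\}
\]
we have $T_{H_M}\uparrow\zeta$ as $M\to\infty$, since only finitely many sites
are visited by any time $t<\zeta$.

\begin{lmm}
\label{l_var}
Let $H$ be admissible. The function $t\mapsto\IE[e^{\ii\xi\cdot X_t};t<T_H]$
is nonnegative and nonincreasing, and for $\lambda>0$
\begin{equation}
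\label{var}
 \IE\int_0^{T_H}\lambda e^{-\lambda t}e^{\ii\xi\cdot X_t}dt
 =\sup_v\big\{2\,\mathrm{Re}\,\IE v-\IE|v|^2-\lambda^{-1}\cE_\xi(v)\big\},
\end{equation}
the supremum being over $v\in L^2(\Omega)$ that vanish on~$H$. If
$f\in L^2(\Omega)$ is real and equals~$1$ on~$H$, then
\begin{equation}
\label{hit}
 \IP[T_H\leq t]\leq e\big(\IE f^2+t\,\cE(f)\big).
\end{equation}
Moreover,
\begin{equation}
\label{displ}
 \IP\Big[T_{H_M}>t,\ \sup_{s\leq t}\|X_s\|>r\Big]
 \leq\frac{2t}{r^2}\sum_{j=1}^d\IE[W_j(0);W_j(0)\leq M].
\end{equation}
\end{lmm}

\pf{Proof of Lemma~\ref{l_var}}
On the space of $v\in L^2(\Omega)$ vanishing on~$H$, the operator
\[
 L_\xi v=\mathbf 1_{H^c}\sum_{j,\pm}W_j(0)
       \big(e^{\pm\ii\xi_j}v\circ\theta_{\pm\e_j}-v\big)
\]
is bounded and self-adjoint, and $-\langle v,L_\xi v\rangle=\cE_\xi(v)$. The
backward equation gives
\[
 \IE[e^{\ii\xi\cdot X_t};t<T_H]
 =\langle\mathbf 1_{H^c},e^{tL_\xi}\mathbf 1_{H^c}\rangle .
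\]
The first claim follows from the spectral theorem, and~\eqref{var} is the
variational formula for
$\langle\mathbf 1_{H^c},(1-\lambda^{-1}L_\xi)^{-1}\mathbf 1_{H^c}\rangle$.
With $\xi=0$, $\lambda=1/t$ and $v=1-f$ it yields
$\IE e^{-T_H/t}\leq\IE f^2+t\cE(f)$, hence~\eqref{hit}.

Since $e^{sL_0}$ is symmetric and sub-Markovian, for $h\geq0$ we have
$\IE[h(\theta_{X_s}\omega);s<T_H]\leq\IE[h;H^c]$. The walk stopped
at~$T_{H_M}$ is a martingale whose total quadratic variation has compensator
$2\sum_j\int W_j(X_s)\,ds$. So~\eqref{displ} follows from Doob's inequality.
\qed

The next lemma expresses the fact that decreasing the weights slows the walk
down.

\begin{lmm}
\label{l_comp}
Let $X'$ be the walk with weights $W'_j$ on the same space~$\Omega$, where
$0\leq W'_j\leq W_j$, and let $\zeta'$ be its lifetime. Then
$\IE\zeta\leq\IE\zeta'$. Suppose in addition that neither walk explodes and
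that $|X'_{ut}\cdot\e_1|/r(t)\to\infty$ in probability for every $u>0$. Then
$|X_t\cdot\e_1|/r(t)\to\infty$ in probability.
\end{lmm}

\pf{Proof of Lemma~\ref{l_comp}}
The set $H_M$, defined by the weights~$W_j$, is admissible for both walks, and
for each of them its hitting time increases to the lifetime. Since
$\cE'_\xi\leq\cE_\xi$, formula~\eqref{var} gives, as $M\to\infty$,
\[
 \IE\int_0^{\zeta}e^{-\lambda t}e^{\ii\xi\cdot X_t}dt
 \leq\IE\int_0^{\zeta'}e^{-\lambda t}e^{\ii\xi\cdot X'_t}dt .
\]
Taking $\xi=0$ and $\lambda\to0$ proves the first claim. For the second, take
$\xi=z\e_1$ and average over a centred Gaussian~$z$ of variance~$r(t)^{-2}$.
The function $\psi(s)=\IE\exp(-(X_s\cdot\e_1)^2/2r(t)^2)$ is nonincreasing by
Lemma~\ref{l_var}. If $\tilde\psi$ is the same function for~$X'$, then
\[
 (1-e^{-1})\psi(t)\leq\int_0^\infty e^{-u}\psi(ut)\,du
 \leq\int_0^\infty e^{-u}\tilde\psi(ut)\,du ,
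\]
and the last integral tends to~$0$ by dominated convergence.
\qed

\section{Explosion in the plane}
\label{s_plane}

Let $g_i(s)=1/\tau_i(Y^i_s)$, so that $B_i(t)=\int_0^tg_i(s)\,ds$. Multiplying
the jump rates of $Y=(Y^1,Y^2)$ at~$x$ by $\tau_1(x_1)\tau_2(x_2)$ gives the
rates of~$X$. We may therefore construct~$X$ by
\begin{equation}
\label{timechange}
 X_{A(t)}=Y_t,\qquad A(t)=\int_0^tg_1(s)g_2(s)\,ds,\qquad \zeta=A(\infty).
\end{equation}

Let $\omega^i_s$ be the sequence~$\tau_i$ seen from~$Y^i_s$. This Markov
process has generator
$v\mapsto(v\circ\theta_1+v\circ\theta_{-1}-2v)/\tau_i(0)$. It is reversible
with respect to the $\sigma$-finite measure $m_i=\tau_i(0)\IP$, and its
Dirichlet form is $\IE(v\circ\theta_1-v)^2$. Let $P^i_s$ be its semigroup, and
let $F_i=1/\tau_i(0)\in L^2(m_i)$. Define
\begin{equation}
\label{def_k}
 k_i(s)=\IE g_i(s)=\langle F_i,P^i_sF_i\rangle_{m_i},\qquad K=k_1k_2 .
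\end{equation}
By the spectral theorem $k_i$ is convex and nonincreasing, and clearly
$k_i\leq1$.

\begin{lmm}
\label{l_trap}
For all $t>0$,
\[
 \IE B_i(t)\leq Ct^{2\beta_i},\qquad k_i(t)\leq Ct^{2\beta_i-1},\qquad
 |k_i'(t)|\leq Ct^{2\beta_i-2}.
\]
In particular, $K(t)\leq Ct^{\kappa-1}$.
\end{lmm}

\pf{Proof of Lemma~\ref{l_trap}}
We drop the index~$i$. Since $tk(t)\leq\IE B(t)$ and $|k'(t)|\leq2k(t/2)/t$,
only the first bound needs a proof. As $B(t)\leq t$, it suffices to estimate
$\IP[B(t)>u]$ for $u<t$.

Let $l(y)$ be the time spent by~$S$ at~$y$ up to time~$u$, and let
$R=u^{-1/2}\max_yl(y)$. It is classical that every moment of~$R$ is bounded
uniformly in~$u$. We have
$\sum_yl(y)^\alpha\geq u^{(1+\alpha)/2}R^{\alpha-1}$, and
$\IE e^{-s\tau(0)}\leq e^{-cs^\alpha}$ for $s\in[0,1]$. Write $u=zt^{2\beta}$.
Integrating first over the weights, we get
\begin{align*}
 \IP[B(t)>u]&\leq e\,\IE\exp\Big(-t^{-1}\sum_yl(y)\tau(y)\Big)\\
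 &\leq e\,\IE\exp\big(-cz^{(1+\alpha)/2}R^{\alpha-1}\big)
 \leq Cz^{-2(1+\alpha)},
\end{align*}
where the last step uses $e^{-x}\leq Cx^{-4}$. It remains to integrate
over~$u$.
\qed

\pf{Proof of Theorem~\ref{t_expl}~(a)}
By~\eqref{timechange} and independence, $\IE\zeta=\int_0^\infty K(s)\,ds$,
which is finite if $\kappa<0$.

Let now $\kappa\geq0$. Fix $\delta\in(0,1)$ and, for large~$N$, put
\[
 D_i=\{y\in\Z:\tau_i(y)>N^{1-\beta_i}\},\qquad
 \varphi_i=1\wedge\frac{\mathrm{dist}(0,D_i)}{\delta N^{\beta_i}} .
\]
The density of~$D_i$ is asymptotic to~$N^{-\beta_i}$. The function
$f_N=1-\varphi_1\varphi_2$ equals~$1$ on the admissible set
$H^N=\{0\in D_1\cup D_2\}$, and $\IE f_N^2\leq C\delta$. Since $\varphi_2=0$
when $0\in D_2$, the horizontal part of $\cE(f_N)$ is at most
\[
 (\delta N^{\beta_1})^{-2}\,\IE[\tau_2(0);0\notin D_2]
 \leq C\delta^{-2}N^{-2\beta_1}N^{1-2\beta_2}=C\delta^{-2}N^{-\kappa}.
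\]
The vertical part is bounded in the same way. By~\eqref{hit}, for $N$ large,
\begin{equation}
\label{walls}
 \IP[T_{H^N}\leq t]\leq C(\delta+t\delta^{-2}N^{-\kappa}).
\end{equation}
For $\kappa>0$ we conclude by letting $N\to\infty$ and then $\delta\to0$.

For $\kappa=0$, the vectors
$\big(\sqrt{W_j(0)}\,(f_N\circ\theta_{\e_j}-f_N)\big)_{j=1,2}$ are bounded
in~$L^2$ and tend to~$0$ pointwise, hence weakly. By Mazur's lemma there are
finite convex combinations~$f$ of the~$f_N$ with $\cE(f)$ arbitrarily small.
Each of them satisfies $\IE f^2\leq C\delta$ and equals~$1$ on some~$H^N$,
because these sets decrease. Thus~\eqref{hit} gives
$\IP[\zeta\leq t]\leq C\delta$ for all $t$ and~$\delta$.
\qed

\section{Proof of Theorem~\ref{t_limit}}
\label{s_limit}

In this section $\kappa>0$; note that always $\kappa<1$. Let $\IQ$ be the
$\sigma$-finite law of $(\omega^1_s,\omega^2_s)_{s\geq0}$ started from
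$m_1\otimes m_2$. It is a product measure and is stationary in time.
By~\eqref{def_k}, the integral of $g_i(s)g_i(s')$ with respect to its $i$th
factor is $k_i(|s-s'|)$.

Under~$\IP$ the initial state has density $F_1\otimes F_2$ with respect to
$m_1\otimes m_2$. So the state at time~$s$ has density
$P^1_sF_1\otimes P^2_sF_2$, whose squared $L^2$ norm is~$K(2s)$. By the
Cauchy--Schwarz inequality, any functional~$\Phi$ of the path satisfies
\begin{equation}
\label{transfer}
 \IE\big|\Phi(\omega^1_{s+\cdot},\omega^2_{s+\cdot})\big|
 \leq K(2s)^{1/2}\,\|\Phi\|_{L^2(\IQ)} .
\end{equation}

Put $A^N(t)=N^{-\kappa}A(Nt)$.

\begin{lmm}
\label{l_clock}
The limit~\eqref{def_A} exists in~$L^1$ and has a continuous version. As
$N\to\infty$, $A^N$ converges in law to~$\cA$ for the locally uniform
topology, jointly with the convergence in Theorem~\ref{t_FIN} for $i=1,2$.
\end{lmm}

\pf{Proof of Lemma~\ref{l_clock}}
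We first prove tightness. Lemma~\ref{l_trap} gives
$\IE A^N(\eta)\leq C\eta^\kappa$ and
$\|A(s)\|^2_{L^2(\IQ)}\leq Cs^{1+\kappa}$. For $u\leq1\leq t$, the
$\IQ$-measure of the event that $A^N$ increases by more than~$\eps$ on one of
the intervals $[ju,(j+1)u]$, $0\leq j\leq t/u$, is therefore at most
$Ctu^\kappa\eps^{-2}N^{1-\kappa}$. By~\eqref{transfer} with $s=\eta N$, the
same event for the intervals shifted by~$\eta$ has $\IP$-probability at most
\[
 C(t\eta^{\kappa-1}u^\kappa\eps^{-2})^{1/2}.
\]
Choosing first~$\eta$ and then~$u$ small shows that $(A^N)$ is tight in the
space of continuous functions.

Next, let $h=\delta N$ and
\[
 \tilde g(s)=g_1(s)-\frac1h\int_s^{s+h}g_1(v)\,dv .
\]
Extend the $k_i$ to~$\R$ as even functions. Under the first factor of~$\IQ$,
the integral of $\tilde g(s)\tilde g(s+r)$ equals
\[
 \tilde k(r)=k_1(r)-\int_{-h}^hk_1(r+v)\frac{|v|}{h^2}\,dv .
\]
Here $|v|/h^2$ is a probability density on $[-h,h]$. By Lemma~\ref{l_trap},
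$|\tilde k(r)|\leq C|r|^{2\beta_1-1}$ for $|r|\leq2h$, and
$|\tilde k(r)|\leq Ch|r|^{2\beta_1-2}$ for $|r|>2h$. Since $0<\kappa<1$,
\[
 \Big\|\int_0^s\tilde g\,g_2\Big\|_{L^2(\IQ)}^2
 \leq s\int_\R|\tilde k(r)|k_2(r)\,dr\leq Csh^\kappa .
\]
Also, $\IE|\tilde g(s)|g_2(s)\leq2K(s)$. We use this last bound on
$[0,\eta N]$, and~\eqref{transfer} on $[\eta N,tN]$. After rescaling, we obtain
for all~$N$
\begin{multline}
\label{smooth}
 \IE\Big|A^N(t)-\int_0^t\frac{B_1^N(s+\delta)-B_1^N(s)}{\delta}\,dB^N_2(s)\Big|\\
 \leq C\eta^\kappa+C(t\eta^{\kappa-1}\delta^\kappa)^{1/2}.
\end{multline}

The integral in~\eqref{smooth} is a continuous functional of the pair of
nondecreasing functions $(B_1^N,B_2^N)$. By Fatou's lemma, \eqref{smooth}
remains true for any joint subsequential limit. Letting $\delta\to0$ and then
$\eta\to0$, we see that in any such limit the clock is given by~\eqref{def_A},
with convergence in~$L^1$. This identifies the limit.
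\qed

\pf{Proof of Theorem~\ref{t_limit}~(a)}
Lemma~\ref{l_clock} implies that, for each $a>0$,
\begin{equation}
\label{selfsim}
 \big(\cY^1_{at},\cY^2_{at},\cA(at)\big)_{t\geq0}
 \overset{\text{law}}{=}
 \big(a^{\beta_1}\cY^1_t,a^{\beta_2}\cY^2_t,a^\kappa\cA(t)\big)_{t\geq0}.
\end{equation}

Let us show that $\cA$ does not vanish. The distances from~$0$ to the nearest
points of~$D_1$ on its two sides, divided by~$N^{\beta_1}$, are tight, and
$\cY^1$ is unbounded. Hence the probability that $Y^1$ has not hit~$D_1$ by
time~$tN$ has an upper limit~$q(t)$, as $N\to\infty$, which tends to~$0$ as
$t\to\infty$. If $Y^1$ has hit~$D_1$ by then, $A(tN)\geq T_{H^N}$.
Applying~\eqref{walls} at time $\eps N^\kappa$ with $\delta=\eps^{1/3}$, we get
\[
 \IP[\cA(t)<\eps]\leq q(t)+C\eps^{1/3}.
\]
Thus $\IP[\cA(t)=0]\leq q(t)$. By~\eqref{selfsim} this probability does not
depend on $t>0$, so it is zero. Using~\eqref{selfsim} again, we see that
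$\cA(t)\to\infty$ a.s.

The probability that $\sigma$ jumps at a given $u>0$ does not depend on~$u$,
by~\eqref{selfsim}. It can be positive for only countably many~$u$, so it
vanishes. Take $T=N^\kappa$ and let $\sigma^N$ be the inverse of~$A^N$. Then
\begin{equation}
\label{compose}
 X^{(T)}_u=\big(Y^{1,N}_{\sigma^N(u)},Y^{2,N}_{\sigma^N(u)}\big).
\end{equation}
In a Skorokhod representation of Lemma~\ref{l_clock}, we have
$\sigma^N(u)\to\sigma(u)$ at every continuity point of~$\sigma$. The
convergence of the finite-dimensional distributions follows.

It remains to prove nondegeneracy. Given the weights, $B_1(tN)$ is a bounded
stopping time for~$S^1$. Optional stopping applied to $|S^1-y|$ shows that the
mean time spent by~$S^1$ at any site~$y$ before $B_1(tN)$ is at most
\[
 \tfrac12\IE|Y^1_{tN}|\leq(\IE B_1(tN))^{1/2}\leq C(tN)^{\beta_1}.
\]
By independence of the two coordinates,
\[
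 \IE\int_\eta^t\1{|Y^{1,N}_s|<\eps}\,dA^N(s)
 \leq CN^{-\kappa}k_2(\eta N)(2\eps N^{\beta_1}+1)(tN)^{\beta_1}.
\]
Letting $N\to\infty$ gives
$\IE\int_\eta^t\1{|\cY^1_s|<\eps}\,d\cA(s)\leq C_{\eta,t}\,\eps$. Consequently
$\{u:\cX_u\cdot\e_1=0\}$ a.s.\ has Lebesgue measure zero, and
by~\eqref{selfsim} we have $\IP[\cX_u\cdot\e_1=0]=0$ for every $u>0$. The
second coordinate is treated in the same way.
\qed

\pf{Proof of Theorem~\ref{t_limit}~(b)}
It suffices to show that $\cA$ is strictly increasing: then
$\sigma^N\to\sigma$ locally uniformly, and we conclude by~\eqref{compose}.
Since $A$ is symmetric in the two coordinates, we may assume
$\kappa>\beta_2$. The idea is to spread each weight~$\tau_2(y)$ over a short
interval, and so to approximate $dB_1$ by a measure with a bounded density
with respect to~$dA$.

Fix $0<s<t$, $b\geq1$ and $\delta\in(0,1)$. For large~$N$ put $h=\delta N$,
$r=\lceil h^{\beta_2}\rceil$ and $M=bN^{1-\beta_2}$. Define the following
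functions of the sequence~$\tau_2$:
\[
 G_0=\tau_2(0)\wedge M,\qquad G=\frac1r\sum_{y=0}^{r-1}G_0\circ\theta_y,
 \qquad U=(G-G_0)F_2 .
\]
As $r\leq2N^{\beta_2}$, we have
\begin{equation}
\label{G2}
 \IE G^2\leq r^{-1}\IE G_0^2+(\IE G_0)^2\leq C_bN^{2-3\beta_2}/r .
\end{equation}
We need two bounds on $\rho(u)=\langle U,P^2_uU\rangle_{m_2}\geq0$.

First, by reversibility and the inequality $2xy\leq x^2+y^2$, the
nonincreasing function $\langle GF_2,P^2_u(GF_2)\rangle_{m_2}$ is at most
$\IE[G^2g_2(u)]$. Averaging over $[0,u]$, we see that it is also at most
$u^{-1}\IE[G^2B_2(u)]$. Given~$S^2$, the variable $B_2(u)$ decreases in each
weight, whereas $G$ increases. The Harris inequality therefore gives
$\IE[G^2B_2(u)]\leq\IE G^2\,\IE B_2(u)$. Since also
$\|G_0F_2\|^2_{m_2}\leq\IE G_0$, we obtain
\begin{equation}
\label{rho1}
 \rho(u)\leq Cu^{2\beta_2-1}\IE G^2+C_bN^{1-2\beta_2}.
\end{equation}

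Second, $G-G_0=V\circ\theta_1-V$, where
$V=\sum_{y=0}^{r-2}\frac{r-1-y}{r}\,G_0\circ\theta_y$ satisfies
$0\leq V\leq rG$. Hence
$\langle U,v\rangle_{m_2}=\IE[V(v\circ\theta_{-1}-v)]$ for $v\in L^2(m_2)$,
and
\begin{equation}
\label{rho2}
 \int_0^\infty\rho(u)\,du
 =\sup_v\big\{2\langle U,v\rangle_{m_2}-\IE(v\circ\theta_1-v)^2\big\}
 \leq r^2\IE G^2 .
\end{equation}

We use~\eqref{rho1} on $[0,h]$, and~\eqref{rho2} together with
$k_1(h)r^2\leq Ch^\kappa$ on $[h,\infty)$. By~\eqref{G2},
\[
 \int_0^\infty k_1(u)\rho(u)\,du
 \leq C_bN^{1+2\beta_1-2\beta_2}\big(\delta^{\kappa-\beta_2}+\delta^{2\beta_1}\big).
\]
Let $R_N=N^{-2\beta_1}\int_{sN}^{tN}g_1(u)U(\omega^2_u)\,du$. The squared
$L^2(\IQ)$ norm of this integral, without the prefactor, is at most
$2tN\int_0^\infty k_1\rho$. So~\eqref{transfer} gives
\begin{equation}
\label{RN}
 \IE|R_N|\leq C_{b,s,t}\big(\delta^{\kappa-\beta_2}+\delta^{2\beta_1}\big)^{1/2}.
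\end{equation}

Consider the event that the sum of the~$\tau_2(y)$ over
$|y|\leq\max_{u\leq tN}|Y^2_u|+2N^{\beta_2}$ is at most~$M$. By
Theorem~\ref{t_FIN} and the stable limit theorem, for large~$N$ its complement
has probability at most~$q_b$, where $q_b\to0$ as $b\to\infty$. On this event,
$G_0F_2=1$ and $G\leq M/r$ at~$\omega^2_u$ for all $u\leq tN$. Therefore
\[
 B_1^N(t)-B_1^N(s)\leq b\delta^{-\beta_2}\big(A^N(t)-A^N(s)\big)+|R_N| .
\]
Let $N\to\infty$, and then $\delta\to0$. By~\eqref{RN}, for every $\eps>0$,
\[
 \IP[\cA(t)=\cA(s),\ \cB_1(t)-\cB_1(s)>\eps]\leq q_b .
\]
Since $b$ and $\eps$ are arbitrary and $\cB_1$ is strictly increasing,
$\cA(t)>\cA(s)$ a.s.
\qed

\pf{Proof of Theorem~\ref{t_limit}~(c)}
Put $\gamma=3-1/\alpha\in(0,1)$, so that $\beta_i/\kappa=1/\gamma$. We claim
that
\begin{equation}
\label{tail}
 \IP[\|\cX_u\|>r]\leq Cur^{-\gamma},\qquad u,r>0 .
\end{equation}
The test function will come from a first-passage metric with passage times
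proportional to~$W^{-1/2}$, a metric used for random conductances
in~\cite{BaD}.

Fix $M\geq1$, and call a line \emph{heavy} if its weight exceeds~$M$. To a line
of weight~$w$ attach the number
\[
 \ell=c_0M^{\alpha-1/2}\sqrt w\,\1{w\leq M}.
\]
As $\alpha<1/2$, we can choose $c_0>0$, independently of~$M$, so that
$\IE\ell\leq1/12$. Give each edge of the line the passage time~$1/\ell$. Let
$\Delta$ be the passage time from the origin to the union of the heavy lines,
and let $f=(1-\Delta)^+$. Then $f=1$ on~$H_M$. Edges of heavy lines carry no
energy, and on the other lines $w/\ell^2=c_0^{-2}M^{1-2\alpha}$. Thus
\begin{equation}
\label{fpp}
 \IE f^2\leq\IP[\Delta<1],\qquad \cE(f)\leq CM^{1-2\alpha}\IP[\Delta<1].
\end{equation}

Let $J$ be the least integer $j\geq0$ such that $\ell<j+1$ for all lines
meeting $[-j,j]^2$. A path from the origin with passage time less than~$1$
cannot leave $[-J,J]^2$. The event $\{J\geq j\}$ is independent of the (at most
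four) lines at distance~$j$ from the origin. Hence
\[
 \IP[\Delta<1]\leq4\,\IP[W>M]\,(1+\IE J).
\]
To bound $\IE J$, start from $j=0$ and repeatedly replace~$j$ by the largest
value of $\lfloor\ell\rfloor$ among the lines meeting $[-j,j]^2$, until $j$
stops increasing. If $J>0$, this produces distinct lines
$\Lambda_1,\ldots,\Lambda_n$, all with $\ell\geq1$, such that $0\in\Lambda_1$,
$\mathrm{dist}(0,\Lambda_{k+1})\leq\ell(\Lambda_k)$ and
$J\leq\ell(\Lambda_n)$. For $a\geq1$ there are at most $6a$ lines within
distance~$a$ of the origin. By independence,
\[
 \IE J\leq\sum_{n\geq1}2\cdot6^{n-1}(\IE\ell)^n\leq1 ,
\]
and so $\IP[\Delta<1]\leq CM^{-\alpha}$.

Now \eqref{hit}, \eqref{displ} and~\eqref{fpp}, with $M=r^{1/\alpha}$, give
$\IP[\|X_t\|>r]\leq C(r^{-1}+tr^{-\gamma})$ for $r\geq1$. Passing to the
scaling limit, we obtain~\eqref{tail}.

Since $X$ does not explode and its rates are symmetric, the environment seen
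from~$X$ is stationary under~$\IP$. So $X$, and hence~$\cX$, has stationary
increments. For $\eta_j=\|\cX_{j/n}-\cX_{(j-1)/n}\|$, \eqref{tail} gives
\[
 \IE\sum_{j=1}^n(\eta_j\wedge\eps)\leq C\int_0^\eps r^{-\gamma}dr
 \leq C\eps^{1-\gamma}.
\]
On the event~$\Gamma$ that $\cX$ is continuous on $[0,1]$, this sum is at least
$\|\cX_1\|$ for all large~$n$. By Fatou's lemma,
$\IE[\|\cX_1\|;\Gamma]\leq C\eps^{1-\gamma}$ for every~$\eps$. As $\cX_1\neq0$
a.s., we conclude that $\IP[\Gamma]=0$. Finally, the jumps of~$X^{(T)}$ have
size~$T^{-1/\gamma}$, so a limit in the $J_1$ topology would be continuous.
\qed

\section{Higher dimensions}
\label{s_high}

For $d\geq3$ we have no analogue of~\eqref{timechange}. The lower bounds will
follow from Lemma~\ref{l_comp}. For the upper bounds we build a test function
line by line, from the heavier lines to the lighter ones.

\begin{lmm}
\label{l_test}
Consider the isotropic model. Let $M\geq2$ and $m=\IE\sqrt{W\wedge M}$. There
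is a function $0\leq f_M\leq1$, equal to~$1$ on~$H_M$, such that
$\IE f_M^2\leq CM^{-\alpha}$ and, for $w\leq M$, the contribution to $\cE(f_M)$
of the lines of weight at most~$w$ does not exceed
\begin{equation}
\label{energy}
 CM^{-\alpha}\,\IE\big[m\sqrt W+W^{1-\alpha}\ln M;\ W\leq w\big].
\end{equation}
Lines of weight greater than~$M$ contribute nothing.
\end{lmm}

\pf{Proof of Lemma~\ref{l_test}}
Order the lines by weight, breaking ties with independent uniform labels,
which we include in~$\Omega$. The \emph{top line} of a site is the greatest
line through it. For a line of weight $w\leq M$ put
$\ell=\ell(w)=\lceil\sqrt w/(4dm)\rceil$. Then
\[
 a:=\IE[2(\ell(W)-1);W\leq M]\leq\frac1{2d}.
\]

We define a stationary function~$f$ on~$\Z^d$, and take $f_M=f(0)$. On the
lines of weight greater than~$M$, set $f=1$. Any other line~$\Lambda$ is cut
into finite \emph{gaps} by those of its sites whose top line is not~$\Lambda$.
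For $x$ in a gap with endpoints $x^-,x^+$ and length~$g$, we require
\begin{equation}
\label{tents}
 f(x)=\sum_\pm\Big(1-\frac{\|x-x^\pm\|}{\ell\wedge g}\Big)^+f(x^\pm).
\end{equation}
This holds trivially at the endpoints, so each site is subject to one
equation, the one of its top line. The coefficients in~\eqref{tents} sum to at
most~$1$. We let $f$ be the minimal nonnegative solution, obtained by
iteration; then $f\leq1$.

If $f(0)>0$, there is a \emph{chain}. By this we mean lines
$\Lambda_1<\cdots<\Lambda_n$ and sites $y_0=0,y_1,\ldots,y_{n-1}$ such that
\begin{itemize}
\item $0\in\Lambda_1$, and $\Lambda_n$ is the only one of these lines with
weight greater than~$M$;
\item for $1\leq k<n$, we have $y_k\in\Lambda_k\cap\Lambda_{k+1}$ and
$1\leq\|y_k-y_{k-1}\|<\ell(\Lambda_k)$.
\end{itemize}
A chain is specified by the directions of its lines and the signed lengths of
its $n-1$ steps. Its lines are distinct, so their weights are independent, and
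summing over the length of a step produces a factor~$a$. With $p=\IP[W>M]$, the
mean number of chains is thus at most
\begin{equation}
\label{chains}
 \sum_{n\geq1}d(d-1)^{n-1}a^{n-1}p\leq2dp .
\end{equation}
This proves the bound on $\IE f_M^2$.

By~\eqref{tents}, the energy of a gap in a line of weight~$v$ is at most
\[
 \frac{2v}{\ell\wedge g}\big(f(x^-)^2+f(x^+)^2\big).
\]
Charge the two terms to the respective endpoints. By stationarity it suffices
to bound the mean charge of the origin. Fix a line~$\Lambda$ through~$0$, and
condition on its weight being $v\leq M$. It charges the origin only if there is
a chain with $\Lambda_1>\Lambda$, and the charge is then at most
\begin{equation}
\label{charge}
 4v\Big(\frac1{\ell(v)}+\sum_{\Lambda'}\frac1{h(\Lambda')}\Big).
\end{equation}
Here $\Lambda'$ runs over the lines greater than~$\Lambda$ that cross it at a
distance $h(\Lambda')\in[1,\ell(v))$ from the origin. We sum~\eqref{charge}
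over all chains with $\Lambda_1>\Lambda$ and take the expectation.

By~\eqref{chains}, the first term contributes at most
$Cpv/\ell(v)\leq Cpm\sqrt v$. The lines~$\Lambda'$ that do not belong to the
chain are independent of it, and contribute at most
$Cpv\,\IP[W\geq v]\ln M$.

It remains to consider $\Lambda'=\Lambda_j$. If $\Lambda$ has
direction~$\e_i$, then $y_{j-1}\cdot\e_i=\pm h(\Lambda')\neq0$. So one of the
steps, say the $k$th with $k<j$, has direction~$\e_i$. Its signed length is
determined by $\pm h(\Lambda')$ and the other steps. Also $\Lambda_k>\Lambda$,
so in~\eqref{chains} the factor~$a$ of this step is replaced by
$\IP[W\geq v]$. Summing over $j$, $k$ and~$h(\Lambda')$, we find that this case
contributes at most
\[
 Cv\sum_{n\geq2}n^2(d-1)^{n-1}a^{n-2}\,p\,\IP[W\geq v]\sum_{h<\ell(v)}\frac1h
 \leq Cpv\,\IP[W\geq v]\ln M .
\]
Since $\IP[W\geq v]\leq Cv^{-\alpha}$, integration over $v\leq w$
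gives~\eqref{energy}.
\qed

Taking $w=M$ in~\eqref{energy}, we obtain
\begin{equation}
\label{chi}
 \cE(f_M)\leq M^{-\chi+o(1)},\qquad \chi=\min\{\alpha,3\alpha-1\}.
\end{equation}

\pf{Proof of Theorem~\ref{t_expl}~(b)}
Setting $W_3,\ldots,W_d$ equal to~$0$ gives the planar model with
$\kappa=(3\alpha-1)/(1+\alpha)$. If $\alpha<1/3$, then $\IE\zeta<\infty$ by
part~(a) and Lemma~\ref{l_comp}. If $\alpha>1/3$, then \eqref{hit}
and~\eqref{chi} give $\IP[\zeta\leq t]=0$ for all~$t$.

Let $\alpha=1/3$. By~\eqref{energy}, the lines with weights in
$(2^{k-1},2^k]$ contribute at most $Cj2^{-(j-k)/6}$ to $\cE(f_{2^j})$ if
$k\leq j$, and nothing otherwise. Put
\[
 f=\sum_{j=1}^nc_jf_{2^j},\qquad c_j=\frac1{js_n},\qquad
 s_n=\sum_{j=1}^n\frac1j .
\]
Then $f=1$ on $H_{2^n}$, and $\IE f^2\leq C\sum_jc_j2^{-j/3}\leq C/s_n$. The
triangle inequality for each~$k$, followed by the Cauchy--Schwarz inequality,
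gives
\[
 \cE(f)\leq C\sum_{k\geq0}\Big(\sum_{j=k\vee1}^nc_j\sqrt j\,2^{-(j-k)/12}\Big)^2
 \leq C\sum_{j=1}^njc_j^2=\frac{C}{s_n}.
\]
As $s_n\to\infty$, \eqref{hit} again shows that $\zeta=\infty$ a.s.
\qed

\pf{Proof of Theorem~\ref{t_high}}
Fix a small $\eta>0$ and take $M=t^{1/\chi+\eta}$. By \eqref{hit}
and~\eqref{chi}, $\IP[T_{H_M}\leq t]\to0$. Then~\eqref{displ} shows that
$\|X_t\|^2\leq t^{1+\eta}M^{1-\alpha}$ with probability tending to~$1$. This
proves the upper bound, since
\[
 \frac{\chi+1-\alpha}{2\chi}
 =\max\Big\{\frac1{2\alpha},\frac\alpha{3\alpha-1}\Big\}.
\]

For the lower bound we apply Lemma~\ref{l_comp} twice. Comparison with the
planar model, together with Theorem~\ref{t_limit}~(a), gives
$\|X_t\|\geq t^{\alpha/(3\alpha-1)-\eta}$ with probability tending to~$1$.

Next, take $W'_1=W_1$, $W'_2=W'_3=1$, and $W'_j=0$ for $j>3$. The second and
third coordinates of~$X'$ form a planar simple random walk, independent of the
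weights; in particular, $X'$ does not explode. The range of this walk at
time~$t$ is of order $t/\ln t$. So, for fixed $u>0$ and with probability
tending to~$1$, by time~$ut$ the walk~$X'$ has spent at least one unit of time
on each of $t^{1-\eta}$ distinct lines parallel to~$\e_1$. With probability
tending to~$1$, one of these has weight at least $t^{(1-2\eta)/\alpha}$. Given
the weights and the other coordinates, $X'_{ut}\cdot\e_1$ is a simple random
walk observed at time $\int_0^{ut}W_1(X'_s)\,ds$. Hence
$|X'_{ut}\cdot\e_1|/t^{(1-3\eta)/(2\alpha)}\to\infty$ in probability, and
Lemma~\ref{l_comp} completes the proof.
\qed

\section{Final remarks and open problems}
\label{s_final}

The jumps in Theorem~\ref{t_limit}~(c) are created by the clock. By
Lemma~\ref{l_clock}, the trajectory of~$X$, up to parametrization, converges to
the continuous curve $(\cY^1,\cY^2)$ whenever $\kappa>0$. For $\alpha<1/2$ the
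clock~$\cA$ has intervals of constancy, and the corresponding pieces of this
curve are traversed in zero macroscopic time.

We expect that $\cX$ has jumps whenever $0<\kappa<\min\{\beta_1,\beta_2\}$,
but we have proved this only in the isotropic model. The borderline
$\kappa=\min\{\beta_1,\beta_2\}$, which contains $\alpha=1/2$, is also left
open. For $\kappa=0$ the walk does not explode, and it would be interesting to
know how fast it escapes.

For $d\geq3$ we have found the exponent but not the scaling limit. The proof of
Theorem~\ref{t_high} suggests that for $\alpha>1/2$ the displacement comes
from separate flights along single lines. The limit should then be a
$2\alpha$-stable process with jumps parallel to the axes, with a logarithmic
correction to the normalization when $d=3$. For $1/3<\alpha<1/2$ a long flight
should use several lines of comparable weight, and we do not have a
description of its law.

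\end{document}
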